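\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Zero modes of projection Hamiltonians]{Symbolic powers of the three-equal ideal and zero modes of projection Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the zero modes of all three-body projection Hamiltonians of Simon, Rezayi and Cooper, on the plane and on the sphere. These are the polynomials that vanish to order $r$ whenever three variables coincide. We construct exact sequences that lower $r$ by three, and we solve the resulting recursions for bosons and fermions. The same sequences show that every symbolic power of the three-equal ideal is generated by products of differences of variables, and that its symbolic Rees algebra is generated in degrees at most three. We also count the bosonic zero modes in the plane of the $(k+1)$-body Hamiltonians of orders three and four, for every $k\ge 2$.
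\end{abstract}

\maketitle

\section{Introduction}

The symmetric polynomials that vanish when $k+1$ of their variables coincide were studied by Feigin and Stoyanovsky in \cite{FS}. They form the graded dual of the principal subspace of the level $k$ vacuum module for $A_1^{(1)}$, and their graded dimension is a sum of Andrews--Gordon type. The same polynomials are the zero modes of the Hamiltonians of Read and Rezayi in the fractional quantum Hall effect \cite{RR2}. If symmetry is not required, they form the $(k+1)$-equal ideal. Li and Li proved that this ideal is generated by products of Vandermonde determinants \cite{LL}.

In \cite{SRC}, Simon, Rezayi and Cooper introduced a two-parameter family of Hamiltonians $P_{k+1}^r$ and studied their densest zero modes. The Hamiltonian $P_{k+1}^r$ assigns positive energy to any $k+1$ particles of relative angular momentum less than $r$. Its zero modes are therefore the polynomials that vanish to order $r$ when $k+1$ variables coincide. In algebraic terms, they belong to the $r$-th symbolic power of the $(k+1)$-equal ideal. Counting all of them, with their degrees, is the quasihole counting problem for $P_{k+1}^r$. For bosons it has been solved when $r\le 2$ (\cite{FS}, \cite{RR1}, \cite{AKS}, \cite{R}), for the Gaffnian case $(k,r)=(2,3)$ (\cite{SRCB}), and for the Haffnian case $(k,r)=(2,4)$ (\cite{G}). We are not aware of a solution for any other pair with $k\ge 2$.

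These spaces have also been approached from several other directions. Exact sequences and recursions for the case $r\le 2$ were constructed with intertwining operators in \cite{CLM}. Ideals of symmetric polynomials spanned by Jack polynomials were introduced in \cite{FJMM}, and their relation to the $(k+1)$-equal ideal was studied in \cite{BGS}. Jackson, Read and Simon counted the zero modes of certain special Hamiltonians, including ones related to superconformal field theory \cite{JRS}. Subspace arrangements whose ideals are generated by products of linear forms are the subject of \cite{BPS}. Dually, the bosonic problem asks for the Hilbert series of a differential algebra given by generators and relations. Recent computations of this kind for arc algebras of vertex algebras appear in \cite{K} and \cite{M}.

In this paper we solve the counting problem for $k=2$ and every $r$. We also solve it, for bosons in the plane, for $r=3,4$ and every $k\ge 2$. We do not treat the cases with $k\ge 3$ and $r\ge 5$. The filtration by clusters that we use goes back to \cite{FS}, and was developed for Hall states in \cite{AKS}, \cite{R} and \cite{JRS}. Our lifting polynomials are modeled on the Gaffnian and Haffnian wave functions of \cite{SRCB} and \cite{G}, and on the layered wave functions of \cite{CGT}. The point that makes all $r$ accessible is that, once some pairs of variables have been identified, the unpaired variables satisfy the original condition with $r$ replaced by $r-3$, and every polynomial of this form can be lifted.

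The paper is organized as follows. Section 2 fixes notation and recalls two known theorems. It also introduces a class of three-body conditions which contains vanishing to order $r$ and is closed under a natural shift. In Section 3 we define the spaces of zero modes. In Section 4 we construct restriction maps and polynomials that lift their images. In Section 5 we obtain the exact sequences and their consequences. Let $I_N^{(r)}$ be the $r$-th symbolic power of the three-equal ideal in $N$ variables, and let $H_N^{(r)}(q)$ be its Hilbert series. For $r\ge 2$ we prove the recursion
\begin{equation}\label{intro1}
H_N^{(r)}(q)=\sum_{2m+n=N}\frac{N!}{2^m\,m!\,n!}\,
\frac{q^{rm(N-m-1)+\binom n2}}{(1-q)^m}\,H_n^{(r-3)}(q),
\end{equation}
together with a version that records the action of $S_N$ and a bound on the degree in each variable. For bosons, the solution is a sum
\begin{equation}\label{intro2}
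\sum_{\mathbf m\in\ZZ_{\ge0}^{t+1}}
\frac{q^{\frac12\mathbf m^{T}A\mathbf m-\mathbf b\cdot\mathbf m}}{(q)_{m_0}\cdots(q)_{m_t}}\,
x^{2(m_0+\cdots+m_{t-1})+m_t},\qquad t=\lceil r/6\rceil,
\end{equation}
with $A$ and $\mathbf b$ given explicitly. We also prove that
\begin{equation}\label{intro3}
I_N^{(r+3)}=I_N^{(3)}\,I_N^{(r)}\qquad\text{for all } r\ge 0,
\end{equation}
and we give generators of $I_N^{(2)}$ and $I_N^{(3)}$. This extends the theorem of Li and Li for the three-equal ideal to all of its symbolic powers.

\section{The Setting}

For a finite set of indices $S$, let $R_S=\CC[z_i\mid i\in S]$, and write $R_N$ when $S=\{1,\dots,N\}$. These rings are graded by total degree, and $\dim_q$ denotes graded dimension. We write $\Delta(S)$ for the Vandermonde product of the variables indexed by $S$, and we use the same notation for any list of variables. The sum of all permutations of the variables of $f$ is denoted by $\Sym f$. We put $(q)_m=(1-q)\cdots(1-q^m)$ and
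\[
\qbin{P+m}{m}=\frac{(q)_{P+m}}{(q)_P(q)_m}\qquad(P\ge0).
\]
This symbol is $1$ if $m=0$, whatever $P$ is. It is $0$ if $P<0<m$, and it is $1/(q)_m$ if $P=\infty$.

For $T\subset S$, let $\m_T$ be the ideal generated by the differences $z_i-z_j$ with $i,j\in T$. By convention, $\m_T^r$ is the unit ideal for $r\le0$. Let $\ord_T f$ be the largest $r$ such that $f\in\m_T^r$. Since $\m_T$ is generated by linear forms, $\ord_T$ is a valuation. If $f$ is a product of differences of variables, then $\ord_T f$ is the number of factors with both indices in $T$. The symbolic powers of the $(k+1)$-equal ideal are
\begin{equation}
I_{N,k}^{(r)}=\bigcap_{|T|=k+1}\m_T^{\,r}\subset R_N .
\end{equation}
An empty intersection is understood to be the whole ring. We omit $k$ from the notation when $k=2$.

We will use the following two results.

\begin{thm}[\cite{LL}]\label{LiLi}
The ideal $I_{N,k}^{(1)}$ is generated by the products $\Delta(S_1)\cdots\Delta(S_k)$, where $\{1,\dots,N\}=S_1\sqcup\dots\sqcup S_k$ and empty parts are allowed.
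\end{thm}

\begin{thm}[\cite{FS}, see also \cite{AKS}]\label{FSthm}
The symmetric polynomials in $I_{N,k}^{(1)}$ have graded dimension
\[
\sum_{\substack{n_1\ge\dots\ge n_k\ge0\\ n_1+\dots+n_k=N}}
\frac{q^{\sum_a n_a(n_a-1)}}{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}(q)_{n_k}} .
\]
\end{thm}

Our argument for three variables applies without change to a class of ideals larger than the powers of $\m_T$.

\begin{defn}
A \emph{profile} is a sequence $\bc=(c_0,c_1,\dots)$ of nonnegative integers such that $c_{s+1}\le\max(c_s-3,0)$ for all $s$. Its \emph{shift} is the profile $\bc'=(c_1,c_2,\dots)$. For $|T|=3$ we set
\begin{equation}
\fa_T(\bc)=\sum_{s\ge0}\Delta(T)^s\,\m_T^{c_s}.
\end{equation}
\end{defn}

The profile $c_s=\max(r-3s,0)$ gives $\fa_T(\bc)=\m_T^r$, because $\ord_T\Delta(T)=3$. We call it the profile of order $r$. Its shift is the profile of order $r-3$.

\begin{lem}\label{colon}
Let $|T|=3$. The following hold in any polynomial ring whose variables include those indexed by $T$.
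\begin{enumerate}
\item We have $\fa_T(\bc)=\m_T^{c_0}+\Delta(T)\fa_T(\bc')$ and $\m_T^{c_0-3}\subset\fa_T(\bc')$.
\item If $u\notin\m_T$, then $u\,\Delta(T)\,g\in\fa_T(\bc)$ if and only if $g\in\fa_T(\bc')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definitions, and it gives the ``if'' direction of (2).

Suppose that $u\Delta(T)g\in\fa_T(\bc)$. By (1), there is $a\in\fa_T(\bc')$ such that $\Delta(T)(ug-a)\in\m_T^{c_0}$. Since $\ord_T$ is a valuation, $ug-a\in\m_T^{c_0-3}$, and so $ug\in\fa_T(\bc')$.

If $c_1=0$, then $\fa_T(\bc')$ is the unit ideal and we are done. Otherwise $\fa_T(\bc')$ is extended from the polynomial ring in two of the differences, where it is primary to the ideal of the origin. It is therefore $\m_T$-primary, and $g\in\fa_T(\bc')$.
\end{proof}

\section{Spaces of zero modes}

\begin{defn}
For a profile $\bc$ and a finite set $S$, let
\begin{equation}
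J_S(\bc)=\bigcap_{T\subset S,\ |T|=3}\fa_T(\bc)\subset R_S .
\end{equation}
For $D\in\ZZ\cup\{\infty\}$, let $J_S(\bc;D)$ be the space of elements of $J_S(\bc)$ of degree at most $D$ in each variable. We write $J_N$ in place of $J_S$ when $S=\{1,\dots,N\}$, and we denote by $B_N(\bc;D)$ the space of symmetric polynomials in $J_N(\bc;D)$.
\end{defn}

Note that $J_\emptyset(\bc;D)=\CC$ for every $D$, and that $J_S(\bc;D)=0$ if $S\neq\emptyset$ and $D<0$.

For the profile of order $r$ we have $J_N(\bc)=I_N^{(r)}$. In this case $B_N(\bc;D)$ is the space of zero modes of $P_3^r$ for $N$ bosons on a sphere with $D$ flux quanta, and $D=\infty$ corresponds to the plane. The antisymmetric part of $J_N(\bc;D)$ is the corresponding space for fermions. The other isotypic components describe particles with internal degrees of freedom.

\begin{lem}\label{parity}
\begin{enumerate}
\item The antisymmetric part of $J_N(\bc;D)$ is
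\[
\Delta(z_1,\dots,z_N)\,B_N(\bc';D-N+1).
\]
\item A symmetric polynomial in $\m_T$ belongs to $\m_T^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Every antisymmetric polynomial is $\Delta(z_1,\dots,z_N)g$ with $g$ symmetric. For each triple $T$, the Vandermonde product equals $u\Delta(T)$ with $u\notin\m_T$, and it has degree $N-1$ in each variable. Thus (1) follows from Lemma \ref{colon}.

As a representation of the symmetric group of $T$, the quotient $\m_T/\m_T^2$ is a direct sum of copies of the reflection representation. It has no nonzero invariants, which proves (2).
\end{proof}

For general $k$, let $B_N^{k,r}$ be the space of symmetric polynomials in $I_{N,k}^{(r)}$. This is the space of zero modes of $P_{k+1}^r$ for $N$ bosons in the plane. The next lemma gives the layered spanning set of \cite{CGT} in the form that we need.

\begin{lem}\label{layers}
The space $B_n^{k,1}$ is spanned by the polynomials
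\[
\Sym\bigl(p\,\Delta(Z_1)^2\cdots\Delta(Z_k)^2\bigr),
\]
where $p\in R_n$ and $\{1,\dots,n\}=Z_1\sqcup\dots\sqcup Z_k$.
\end{lem}

\begin{proof}
These polynomials lie in $B_n^{k,1}$. Conversely, Theorem \ref{LiLi} shows that $B_n^{k,1}$ is spanned by polynomials $\Sym(p\,\Delta(Z_1)\cdots\Delta(Z_k))$. Such a polynomial does not change if $p$ is replaced by its projection onto the polynomials that are antisymmetric in each $Z_a$. This projection is divisible by $\Delta(Z_1)\cdots\Delta(Z_k)$.
\end{proof}

\section{Important Mappings}

A \emph{matching} $M$ is a set of disjoint pairs of indices in $\{1,\dots,N\}$. Suppose that $M$ has $m$ pairs. Denote the two variables of the $i$-th pair by $x_i$ and $y_i$, let $Z$ be the set of unmatched indices, and put $n=|Z|=N-2m$. Define
\begin{equation}
\rho_M:R_N\longrightarrow\CC[w_1,\dots,w_m]\otimes R_Z
\end{equation}
by $x_i\mapsto w_i$, $y_i\mapsto w_i$, and $z_l\mapsto z_l$ for $l\in Z$. We also set
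\begin{equation}
\Theta_M=\Delta(w_1,\dots,w_m)^2\prod_{i=1}^m\prod_{l\in Z}(w_i-z_l).
\end{equation}
This polynomial has total degree $m(N-m-1)$. Its degree is $N-2$ in each $w_i$ and $m$ in each $z_l$.

Fix a profile $\bc$ and a bound $D$, and write $r=c_0$. Put
\begin{equation}\label{PD}
P=2D-r(N-2),\qquad D'=D-rm-(n-1),
\end{equation}
and
\begin{equation}
U_M=\CC[w_1,\dots,w_m]_{\le P}\otimes J_Z(\bc';D').
\end{equation}
Here the first factor consists of the polynomials of degree at most $P$ in each $w_i$.

Let $V^m$ be the space of those $f\in J_N(\bc;D)$ that are annihilated by $\rho_{M'}$ for every matching $M'$ with $m+1$ pairs. We obtain a filtration by graded $S_N$-submodules
\begin{equation}\label{filt}
0=V^{-1}\subset V^0\subset\dots\subset V^{\lfloor N/2\rfloor}=J_N(\bc;D).
\end{equation}

\begin{lem}\label{contain}
If $M$ has $m$ pairs, then $\rho_M(V^m)\subset\Theta_M^{\,r}\,\Delta(Z)\,U_M$.
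\end{lem}

\begin{proof}
Let $f\in V^m$. Let $v$ be any variable other than $x_i$ and $y_i$, and let $T$ be the triple of indices of $x_i,y_i,v$. The substitution $x_i=y_i=w_i$ sends $\Delta(T)$ to zero, so it sends $\fa_T(\bc)$ into the ideal generated by $(w_i-v)^r$. Hence it sends $f$ to a multiple of $\prod_v(w_i-v)^r$.

After the remaining substitutions, we see that $\rho_Mf$ is divisible by each $(w_i-z_l)^r$ and by each $(w_i-w_j)^{2r}$. Since $f\in V^m$, it is also divisible by $z_l-z_{l'}$ for distinct $l,l'\in Z$. These linear forms are pairwise nonproportional, so
\[
\rho_Mf=\Theta_M^{\,r}\,\Delta(Z)\,g
\]
for some polynomial $g$.

Now let $T\subset Z$ be a triple. Then $\rho_Mf\in\fa_T(\bc)$, and $\Theta_M^{\,r}\Delta(Z)=u\Delta(T)$ with $u\notin\m_T$. Lemma \ref{colon} gives $g\in\fa_T(\bc')$. The generators of this ideal do not involve the $w_i$, so the coefficient in $g$ of each monomial in the $w_i$ lies in $J_Z(\bc')$.

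Finally, $\rho_Mf$ has degree at most $2D$ in each $w_i$ and at most $D$ in each $z_l$. Subtracting the degrees of $\Theta_M^{\,r}\Delta(Z)$ gives the bounds in \eqref{PD}.
\end{proof}

We next construct maps in the opposite direction. Assume that $r\ge2$, and put $\alpha=\lfloor r/2\rfloor$ and $\beta=\lceil r/2\rceil$. For any decomposition $Z=Z_+\sqcup Z_-$, define
\begin{equation}\label{EM}
\begin{aligned}
E_M^{(r)}={}&\Delta(Z)\prod_{i<j}(x_i-x_j)^\beta(y_i-y_j)^\beta(x_i-y_j)^\alpha(y_i-x_j)^\alpha\\
&\times\prod_{i=1}^m\Bigl(\prod_{l\in Z_+}(x_i-z_l)^\beta(y_i-z_l)^\alpha
\prod_{l\in Z_-}(x_i-z_l)^\alpha(y_i-z_l)^\beta\Bigr).
\end{aligned}
\end{equation}

\begin{lem}\label{lift}
Assume that $r=c_0\ge2$.
\begin{enumerate}
\item We have $\rho_ME_M^{(r)}=\Theta_M^{\,r}\Delta(Z)$, and $\rho_{M'}E_M^{(r)}=0$ whenever $M'\not\subset M$.
\item If $g\in J_Z(\bc')$, then $E_M^{(r)}g\in J_N(\bc)$.
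\item The degree of $E_M^{(r)}$ in each $z_l$, $l\in Z$, is $rm+n-1$. Its degrees in $x_i$ and $y_i$ add up to $r(N-2)$. These two degrees differ by at most one if $|Z_+|$ and $|Z_-|$ differ by at most one.
\end{enumerate}
\end{lem}

\begin{proof}
The first formula in (1) follows from $\alpha+\beta=r$. Since $\alpha\ge1$, every difference of two variables, other than the $x_i-y_i$, divides $E_M^{(r)}$. This proves the second formula.

For (3), the degree in $x_i$ is $r(m-1)+\beta|Z_+|+\alpha|Z_-|$. The degree in $y_i$ is obtained by exchanging $\alpha$ and $\beta$, and $\beta-\alpha\le1$. The degree in $z_l$ is read off from \eqref{EM}.

For (2), let $T$ be a triple. We consider three cases.
\begin{itemize}
\item[Case 1:] $T$ contains a pair of $M$. The two differences that join this pair to the third element of $T$ have exponents $\alpha$ and $\beta$. Thus $E_M^{(r)}\in\m_T^r\subset\fa_T(\bc)$.
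\item[Case 2:] $T\subset Z$. Then $E_M^{(r)}g\in\Delta(T)\fa_T(\bc')\subset\fa_T(\bc)$.
\item[Case 3:] $T$ contains a matched index but no pair of $M$. The two differences in $T$ that involve this index have exponents at least $\alpha$, and the third has exponent at least $1$. Thus $E_M^{(r)}\in\Delta(T)\m_T^{2\alpha-2}$. Since $2\alpha-2\ge r-3$, Lemma \ref{colon}(1) gives $E_M^{(r)}\in\fa_T(\bc)$.\qedhere
\end{itemize}
\end{proof}

We now turn to larger clusters. For the rest of this section, let $k\ge2$ and $r\in\{3,4\}$, and put
\begin{equation}
\tau=2\lceil rk/2\rceil .
\end{equation}
For $km\le N$ and $n=N-km$, define a map $\pi_m$ on symmetric polynomials by
\[
\pi_mf=f(\underbrace{w_1,\dots,w_1}_{k},\dots,\underbrace{w_m,\dots,w_m}_{k},z_1,\dots,z_n),
\]
and set $\pi_m=0$ if $km>N$. Let $W^m=B_N^{k,r}\cap\ker\pi_{m+1}$, so that $W^{-1}=0$. Let $\Lambda_m$ be the ring of symmetric polynomials in $w_1,\dots,w_m$.

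\begin{lem}\label{clusters}
We have
\[
\pi_m(W^m)=\Delta(w_1,\dots,w_m)^\tau\prod_{i,l}(w_i-z_l)^r\cdot\bigl(\Lambda_m\otimes B_n^{k-1,1}\bigr).
\]
\end{lem}

\begin{proof}
Let $f\in W^m$. If $k$ variables are set equal to $w_i$, then $f$ becomes divisible by $(w_i-v)^r$ for every other variable $v$. Hence $\pi_mf$ is divisible by each $(w_i-z_l)^r$ and by each $(w_i-w_j)^{rk}$. Since $\pi_mf$ is symmetric in the $w_i$, its order along $w_i=w_j$ is even, and so is at least $\tau$. The quotient of $\pi_mf$ by these factors is symmetric in the $w_i$ and in the $z_l$. It vanishes when $k$ of the $z_l$ coincide, because $\pi_{m+1}f=0$. This proves that the left side is contained in the right side.

For the other containment, Lemma \ref{layers} shows that it is enough to lift a product $h(w)g(z)$, where $h\in\Lambda_m$ and
\[
g=\Sym\bigl(p\,\Delta(Z_1)^2\cdots\Delta(Z_{k-1})^2\bigr).
\]
Name the other $km$ variables $x_{a,i}$, with $0\le a\le k-1$ and $1\le i\le m$. Let $X_a=\{x_{a,1},\dots,x_{a,m}\}$. We call the sets
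\[
L_0=X_0,\qquad L_a=X_a\cup\{z_l\mid l\in Z_a\}\quad(1\le a\le k-1)
\]
the \emph{layers}. Define
\[
F=h(X_0)\,p(z)\,K\prod_{a=0}^{k-1}\Delta(L_a)^2\prod_{i,l}(x_{0,i}-z_l)^{r-2}.
\]
Here $K=\prod_{a=0}^{k-1}\Delta(X_a)^2$ if $r=4$, while for $r=3$ we take
\[
K=\prod_{b=0}^{\lfloor k/2\rfloor-1}\ \prod_{i\ne j}(x_{2b,i}-x_{2b+1,j})\times
\begin{cases}1&\text{if $k$ is even},\\ \Delta(X_{k-1})^2&\text{if $k$ is odd}.\end{cases}
\]

We first show that $\ord_TF\ge r$ for each set $T$ of $k+1$ variables. Each pair in $T$ that lies in a single layer contributes at least $2$. If $T$ misses a layer, there are at least two such pairs, and $\ord_TF\ge4$.

Otherwise, $T$ has two elements in one layer $L_a$ and one element in each of the others, and we must find a further contribution of $r-2$. If $T$ contains some $z_l$, this is supplied by $(x_{0,i}-z_l)^{r-2}$, since $T$ meets $L_0$. If $T$ contains no $z_l$, it contains $x_{a,i}$ and $x_{a,j}$ for some $i\neq j$. When $r=4$, or when $r=3$, $k$ is odd and $a=k-1$, the factor $\Delta(X_a)^2$ of $K$ suffices. In the remaining case, $r=3$ and the layer $L_a$ is coupled in $K$ to a second layer $L_{a'}$. The set $T$ contains some $x_{a',e}$, and $e$ differs from at least one of $i$ and $j$. So $K$ contributes at least $1$. We conclude that $\Sym F\in B_N^{k,r}$.

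Now evaluate the terms of $\Sym F$ at a point with clusters of $k$ equal coordinates. A term can be nonzero only if each cluster receives exactly one variable from each layer. Since $L_0$ has only $m$ elements, $\pi_{m+1}\Sym F=0$.

In a nonzero term of $\pi_m\Sym F$, each cluster receives a variable of $X_0$. As $r>2$, no cluster can then receive any $z_l$. Hence $x_{a,i}=w_{\sigma_a(i)}$ for some permutations $\sigma_0,\dots,\sigma_{k-1}\in S_m$, and the $z_l$ are permuted among themselves. If $r=4$, then $K$ becomes $\Delta(w)^{2k}$. If $r=3$, then $K$ becomes zero unless $\sigma_{2b}=\sigma_{2b+1}$ for all $b$. When these equalities hold, it becomes
\[
(-1)^{\binom m2\lfloor k/2\rfloor}\Delta(w)^{2\lceil k/2\rceil}.
\]
In both cases, all nonzero values of $K$ equal $\pm\Delta(w)^{\tau-2k}$ with the same sign. The other factors of $F$ become
\[
h(w)\,\Delta(w)^{2k}\prod_{i,l}(w_i-z_l)^r\cdot p(z)\prod_{a=1}^{k-1}\Delta(Z_a)^2,
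\]
independently of the $\sigma_a$. Summing over all terms, we find that $\pi_m\Sym F$ is a nonzero constant multiple of $\Delta(w)^\tau\prod_{i,l}(w_i-z_l)^r\,h(w)g(z)$.
\end{proof}

\section{The Main Results}

\begin{thm}\label{exact}
Let $\bc$ be a profile with $r=c_0\ge2$, and let $D\in\ZZ\cup\{\infty\}$. For $0\le m\le N/2$ there is a short exact sequence of graded $S_N$-modules
\begin{equation}\label{ses}
0\longrightarrow V^{m-1}\longrightarrow V^m\xrightarrow{\ (\rho_M)\ }
\bigoplus_{|M|=m}\Theta_M^{\,r}\,\Delta(Z)\,U_M\longrightarrow0 .
\end{equation}
\end{thm}

\begin{proof}
The map $(\rho_M)$ is well defined by Lemma \ref{contain}. It commutes with $S_N$, which permutes the summands, and its kernel is $V^{m-1}$ by definition. It remains to prove that it is surjective.

Fix $M$. The space $U_M$ is spanned by products $w_1^{e_1}\cdots w_m^{e_m}g$ with $0\le e_i\le P$ and $g\in J_Z(\bc';D')$. Choose $Z_+$ and $Z_-$ with sizes differing by at most one. Let $d_x$ and $d_y$ be the degrees of $E_M^{(r)}$ in $x_i$ and $y_i$. By Lemma \ref{lift}(3),
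\[
|d_x-d_y|\le1,\qquad d_x+d_y+e_i\le 2D .
\]
It follows that $d_x,d_y\le D$, and that we may write $e_i=a_i+b_i$ with $0\le a_i\le D-d_x$ and $0\le b_i\le D-d_y$. Set
\[
f=E_M^{(r)}\,g\prod_{i=1}^m x_i^{a_i}y_i^{b_i}.
\]
By parts (2) and (3) of Lemma \ref{lift}, $f\in J_N(\bc;D)$.

A matching $M'\ne M$ with at least $m$ pairs is not contained in $M$, so $\rho_{M'}f=0$ by Lemma \ref{lift}(1). Thus $f\in V^m$. Its image is $\Theta_M^{\,r}\Delta(Z)\,w_1^{e_1}\cdots w_m^{e_m}g$ in the summand indexed by $M$, and zero in all other summands.
\end{proof}

Let $\mathcal F_N(\bc;D)$ be the graded Frobenius characteristic of $J_N(\bc;D)$. We write $h_m$ for the complete symmetric functions, square brackets for plethysm, and $\omega$ for the involution that corresponds to tensoring with the sign representation.

\begin{cor}\label{frob}
If $r=c_0\ge2$, then
\begin{equation}\label{frobrec}
\mathcal F_N(\bc;D)=\sum_{2m+n=N}q^{rm(N-m-1)+\binom n2}\;
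h_m\Bigl[\,h_2\sum_{e=0}^{P}q^e\Bigr]\cdot\omega\mathcal F_n(\bc';D'),
\end{equation}
where $P$ and $D'$ are given by \eqref{PD}. In particular, \eqref{intro1} holds.
\end{cor}

\begin{proof}
The last term of \eqref{ses} is induced from the stabilizer $(S_2\wr S_m)\times S_n$ of one matching. In this group, $S_2^m$ acts trivially on the corresponding summand, and $S_m$ permutes the $w_i$. The polynomial $\Theta_M$ is invariant, and $\Delta(Z)$ transforms by the sign of $S_n$. Adding the contributions of the steps of \eqref{filt} gives \eqref{frobrec}. Taking dimensions with $D=\infty$ gives \eqref{intro1}.
\end{proof}

Iterating \eqref{frobrec} reduces any profile to one with $c_0=0$ or $c_0=1$. These give the polynomial ring and the classical ideal of Theorem \ref{LiLi}, respectively. For bosons and fermions the case $c_0=1$ can be avoided, and the recursion has the following closed solution.

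\begin{cor}\label{closed}
Let $t$ be the least integer with $c_{2t}=0$, and put $r_s=\max(c_{2s},2)$ for $0\le s<t$. Given nonnegative integers $m_0,\dots,m_{t-1}$, define $N_0=N$, $D_0=D$, and
\[
N_{s+1}=N_s-2m_s,\qquad D_{s+1}=D_s-r_sm_s-2(N_{s+1}-1).
\]
Then
\begin{equation}\label{sphere}
\dim_qB_N(\bc;D)=\sum q^{\mathcal E}\,\qbin{D_t+N_t}{N_t}
\prod_{s=0}^{t-1}\qbin{2D_s-r_s(N_s-2)+m_s}{m_s},
\end{equation}
where the sum is over all $m_0,\dots,m_{t-1}\ge0$ with $N_t\ge0$, and
\[
\mathcal E=\sum_{s=0}^{t-1}\Bigl(r_sm_s(N_s-m_s-1)+N_{s+1}(N_{s+1}-1)\Bigr).
\]
The antisymmetric part of $J_N(\bc;D)$ has graded dimension
\[
q^{\binom N2}\dim_qB_N(\bc';D-N+1).
\]
\end{cor}

\begin{proof}
We use induction on $t$. If $t=0$, then $B_N(\bc;D)$ consists of all symmetric polynomials of degree at most $D$ in each variable, and its graded dimension is $\qbin{D+N}{N}$.

Let $t\ge1$. If $c_0=1$, then by Lemma \ref{parity}(2) we may replace $\bc$ by $(2,0,0,\dots)$. So we may assume that $c_0=r_0$. Take $S_N$-invariants in \eqref{ses}. Up to the factor $\Theta_M^{\,r_0}\Delta(Z)$, the last term becomes the tensor product of the symmetric part of $\CC[w_1,\dots,w_m]_{\le P}$ with the antisymmetric part of $J_Z(\bc';D')$. By Lemma \ref{parity}(1),
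\begin{align*}
\dim_qB_N(\bc;D)=\sum_{2m+n=N}&q^{r_0m(N-m-1)+n(n-1)}\qbin{P+m}{m}\\
&\times\dim_qB_n\bigl(\bc'';D-r_0m-2(n-1)\bigr).
\end{align*}
The induction hypothesis for $\bc''$ now gives \eqref{sphere}. The last assertion is Lemma \ref{parity}(1).
\end{proof}

We next find generators for the symbolic powers. Consider three kinds of products of differences.
\begin{itemize}
\item[Type 1:] the polynomials $\Delta(S)\Delta(S')$, where $S\sqcup S'=\{1,\dots,N\}$.
\item[Type 2:] the polynomials $E_M^{(2)}$. Up to sign, $E_M^{(2)}$ is the product of all differences $z_i-z_j$ with $i<j$ and $\{i,j\}\notin M$.
\item[Type 3:] the polynomials $E_M^{(3)}$ with $Z_-=\emptyset$, namely
\[
E_M^{(2)}\prod_{i<j}(x_i-x_j)(y_i-y_j)\prod_{i}\prod_{l\in Z}(x_i-z_l).
\]
\end{itemize}
Here $M$ runs over all matchings, with all choices of labeling.

\begin{thm}\label{generators}
For $j=1,2,3$, the ideal $I_N^{(j)}$ is generated by the polynomials of type $j$. Moreover,
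\[
I_N^{(r+3)}=I_N^{(3)}I_N^{(r)}\qquad\text{for all }r\ge0 .
\]
Consequently, every $I_N^{(r)}$ is generated by products of differences of variables, and the $R_N$-algebra $\bigoplus_{r\ge0}I_N^{(r)}$ is generated in degrees at most three.
\end{thm}

\begin{proof}
The case $j=1$ is Theorem \ref{LiLi}. Throughout the rest of the proof we take $D=\infty$.

Let $j\in\{2,3\}$, and use the profile of order $j$. Its shift is zero, so $U_M=\rho_M(R_N)$. By Lemma \ref{lift}, the ideal $R_NE_M^{(j)}$ lies in $V^m$ and maps onto the summand of \eqref{ses} indexed by $M$. Induction on $m$ shows that the polynomials of type $j$ generate $I_N^{(j)}$.

Before proving the product formula, we record an extension property. Let $M$ be a matching, and let $g$ be a polynomial of type $j$ in the unmatched variables. Then there is a polynomial $\widehat g\in R_N$ of type $j$ such that
\begin{equation}\label{hat}
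\rho_M\widehat g=\pm\,\Theta_M^{\,j}\,g .
\end{equation}
Indeed, if $g=\Delta(S)\Delta(S')$, we add all the $x_i$ to $S$ and all the $y_i$ to $S'$. If $g=E_{M'}^{(j)}$ for a matching $M'$ in $Z$, we take $\widehat g=E_{M\cup M'}^{(j)}$. In each case, the differences that join a pair of $M$ to a given variable of $Z$ have total exponent $j$. Those that join two pairs of $M$ have total exponent $2j$. This proves \eqref{hat}.

We now show by induction on $r$, for all $N$ at once, that $I_N^{(r)}$ is generated by products of polynomials whose types add up to $r$. This is known for $r\le3$. Assume that it holds for some $r\ge1$, and apply Theorem \ref{exact} to the profile of order $r+3$. The summand indexed by $M$ is spanned by elements
\[
\Theta_M^{\,r+3}\,\Delta(Z)\,h(w,z)\,g_1\cdots g_p ,
\]
where $h$ is a polynomial and $g_1,\dots,g_p$ are polynomials in the unmatched variables whose types add up to $r$. Consider
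\[
f=h(x,z)\,E_M^{(3)}\,\widehat g_1\cdots\widehat g_p\in I_N^{(3)}I_N^{(r)}\subset I_N^{(r+3)} .
\]
By Lemma \ref{lift}(1) and \eqref{hat}, $f$ lies in $V^m$ and maps to the given element, up to sign. Induction on $m$ shows that such polynomials $f$ span $I_N^{(r+3)}$. This completes the induction on $r$, and it also gives $I_N^{(r+3)}=I_N^{(3)}I_N^{(r)}$.
\end{proof}

\begin{rem}
The bound three cannot be lowered when $N\ge5$. Put $\delta=\lfloor(N-1)^2/4\rfloor$. By Theorem \ref{generators}, the least degree of a nonzero element of $I_N^{(1)}$ is $\delta$. For $I_N^{(2)}$ it is $\binom N2-\lfloor N/2\rfloor=2\delta$. The Vandermonde product belongs to $I_N^{(3)}$ and has degree $\binom N2<3\delta$, so it does not belong to $I_N^{(1)}I_N^{(2)}$.
\end{rem}

Our last theorem concerns an arbitrary number of bodies.

\begin{thm}\label{allk}
Let $k\ge2$, $r\in\{3,4\}$ and $\tau=2\lceil rk/2\rceil$. Then
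\begin{equation}\label{kformula}
\sum_{N\ge0}x^N\dim_qB_N^{k,r}=
\sum_{\substack{m\ge0\\ n_1\ge\dots\ge n_{k-1}\ge0}}
\frac{q^{\tau\binom m2+rmn+\sum_an_a(n_a-1)}\;x^{km+n}}
{(q)_m\,(q)_{n_1-n_2}\cdots(q)_{n_{k-2}-n_{k-1}}(q)_{n_{k-1}}},
\end{equation}
where $n=n_1+\dots+n_{k-1}$.
\end{thm}

\begin{proof}
The spaces $W^m$ form a finite increasing filtration of $B_N^{k,r}$. By Lemma \ref{clusters}, we have short exact sequences
\[
0\longrightarrow W^{m-1}\longrightarrow W^m\longrightarrow\Lambda_m\otimes B_{N-km}^{k-1,1}\longrightarrow0 ,
\]
in which the surjection lowers degrees by $\tau\binom m2+rm(N-km)$. Since $\dim_q\Lambda_m=1/(q)_m$, the formula follows from Theorem \ref{FSthm}.
\end{proof}

We close by writing out Corollary \ref{closed} for the Hamiltonians $P_3^r$ in the plane. For $r\ge1$ we have $t=\lceil r/6\rceil$ and $r_s=\max(r-6s,2)$. Put $m_t=N_t$ and $a_s=r_s+4s$. Expanding $\mathcal E$ shows that $\sum_Nx^N\dim_qB_N^{2,r}$ is the sum \eqref{intro2}, where $A$ is symmetric and, for $0\le s,s'<t$,
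\[
A_{ss'}=2a_{\min(s,s')},\qquad A_{st}=a_s,\qquad A_{tt}=2t,\qquad b_s=r_s+2s,\qquad b_t=t .
\]
For $2\le r\le6$, this gives
\[
A=\begin{bmatrix}2r&r\\ r&2\end{bmatrix},\qquad \mathbf b=(r,1).
\]
The values $r=2,3,4$ recover the Moore--Read, Gaffnian and Haffnian counts. For $r=7$, we obtain
\[
A=\begin{bmatrix}14&14&7\\14&12&6\\7&6&4\end{bmatrix},\qquad \mathbf b=(7,4,2).
\]
For $8\le r\le12$, we obtain
\[
A=\begin{bmatrix}2r&2r&r\\2r&2r-4&r-2\\ r&r-2&4\end{bmatrix},\qquad \mathbf b=(r,r-4,2).
\]

\begin{thebibliography}{SRCB}

\bibitem[AKS]{AKS} E. Ardonne, R. Kedem and M. Stone, Filling the Bose sea: symmetric quantum Hall edge states and affine characters, {\em J. Phys. A} {\bf 38} (2005), 617--636.

\bibitem[BGS]{BGS} C. Berkesch Zamaere, S. Griffeth and S. Sam, Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal, {\em Comm. Math. Phys.} {\bf 330} (2014), 415--434.

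\bibitem[BPS]{BPS} A. Bj\"orner, I. Peeva and J. Sidman, Subspace arrangements defined by products of linear forms, {\em J. London Math. Soc.} {\bf 71} (2005), 273--288.

\bibitem[CGT]{CGT} A. Cappelli, L. Georgiev and I. Todorov, Parafermion Hall states from coset projections of abelian conformal theories, {\em Nuclear Phys. B} {\bf 599} (2001), 499--530.

\bibitem[CLM]{CLM} S. Capparelli, J. Lepowsky and A. Milas, The Rogers--Selberg recursions, the Gordon--Andrews identities and intertwining operators, {\em Ramanujan J.} {\bf 12} (2006), 379--397.

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, A differential ideal of symmetric polynomials generated by Jack polynomials at $\beta=-(r-1)/(k+1)$, {\em Int. Math. Res. Not.} (2002), 1223--1237.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, {\em Funct. Anal. Appl.} {\bf 28} (1994), 55--72.

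\bibitem[G]{G} D. Green, {\em Strongly correlated states in low dimensions}, Ph.D. thesis, Yale University, 2001; arXiv:cond-mat/0202455.

\bibitem[JRS]{JRS} T. S. Jackson, N. Read and S. H. Simon, Entanglement subspaces, trial wave functions, and special Hamiltonians in the fractional quantum Hall effect, {\em Phys. Rev. B} {\bf 88} (2013), 075313.

\bibitem[K]{K} S. Kanade, Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via combinatorics, arXiv:2606.19234.

\bibitem[LL]{LL} S.-Y. R. Li and W.-C. W. Li, Independence numbers of graphs and generators of ideals, {\em Combinatorica} {\bf 1} (1981), 55--61.

\bibitem[M]{M} A. Milas, Nahm sums and principal subspaces, arXiv:2612.22160.

\bibitem[R]{R} N. Read, Wavefunctions and counting formulas for quasiholes of clustered quantum Hall states on a sphere, {\em Phys. Rev. B} {\bf 73} (2006), 245334.

\bibitem[RR1]{RR1} N. Read and E. Rezayi, Quasiholes and fermionic zero modes of paired fractional quantum Hall states: the mechanism for non-Abelian statistics, {\em Phys. Rev. B} {\bf 54} (1996), 16864.

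\bibitem[RR2]{RR2} N. Read and E. Rezayi, Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level, {\em Phys. Rev. B} {\bf 59} (1999), 8084.

\bibitem[SRC]{SRC} S. H. Simon, E. H. Rezayi and N. R. Cooper, Generalized quantum Hall projection Hamiltonians, {\em Phys. Rev. B} {\bf 75} (2007), 075318.

\bibitem[SRCB]{SRCB} S. H. Simon, E. H. Rezayi, N. R. Cooper and I. Berdnikov, Construction of a paired wave function for spinless electrons at filling fraction $\nu=2/5$, {\em Phys. Rev. B} {\bf 75} (2007), 075317.

\end{thebibliography}

\end{document}
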